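\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\GX{\mathcal{G}\!X}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[Mori dream bonds and bordisms]{A direct proof of the correspondence between Mori dream bonds and bordisms}
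\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barban, Romano, Sol\'a Conde and Urbinati related Mori dream bonds to the $\C^*$-actions known as bordisms. We give a short proof of both directions of their correspondence, and of the resulting chamber decomposition, by computing in affine charts at the sink and the source. The passage from bordisms to bonds turns out not to need $\Q$-factoriality. In the other direction we isolate a $\Q$-Cartier condition, used tacitly in the original proof, and show that it cannot be removed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two quotients of the same $\C^*$-action are often birational, and since the work of Reid \cite{Reid}, Thaddeus \cite{Thaddeus} and W{\l}odarczyk \cite{Wlodarczyk} this has been a standard way of producing and factoring birational maps. Hu and Keel \cite{HuKeel} tied such variations of quotients to the finite generation of rings of sections. More recently Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{WORS1,WORS3,WORS4} studied projective $\C^*$-varieties $X$ that \emph{realize} a birational map $\phi:Y_-\dashrightarrow Y_+$. This means that $Y_-$ and $Y_+$ are the sink and the source of the action, and that the general orbit joins a point $p$ to $\phi(p)$.

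Such an action is a \emph{bordism} if the spaces of nontrivial orbits converging to $Y_\pm$ map isomorphically onto $Y_\pm$, and the orbits converging to other fixed components fill a set of codimension at least two. If the two maps are only birational, we speak of a \emph{weak bordism} (see Definition \ref{def:bordism}). For smooth $X$ the two notions agree. Barban, Romano, Sol\'a Conde and Urbinati \cite{BRUS} identified the algebraic counterpart of a bordism:

\begin{definition}\label{def:MDB}
A pair $(L_-,L_+)$ of Cartier divisors on a normal projective variety $Y_-$ is a \emph{Mori dream bond} (MDB) if $L_-$ is ample, the algebra
$$R(Y_-;L_-,L_+):=\bigoplus_{a,b\geq 0}\HH^0(Y_-,aL_-+bL_+)$$
is finitely generated, and the \emph{associated map} $\phi:Y_-\dashrightarrow Y_+:=\Proj R(Y_-;L_+)$ is a small modification.
\end{definition}

Their correspondence consists of \cite[Theorems 1.2, 1.3 and 1.4]{BRUS}. The aim of this paper is to give a simpler proof of it, in the following form.

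\begin{theorem}\label{thm:A}
Let $(L_-,L_+)$ be an MDB with associated map $\phi:Y_-\dashrightarrow Y_+$. Then $\phi$ is realized by a normal projective $\C^*$-variety $X$ which is a weak bordism. If the strict transform of $L_-$ in $Y_+$ is $\Q$-Cartier, for instance if $Y_+$ is $\Q$-factorial, then $X$ is a bordism, and it can be chosen equalized at the sink and the source.
\end{theorem}

The $\Q$-Cartier condition is absent from the statement of \cite[Theorem 1.2]{BRUS}. It is used, however, in the proof of \cite[Proposition 4.8]{BRUS}, where a $\PP^1$-bundle over $Y_+$ is formed from multiples of $L_-$ and $L_+$. Without it that statement is false (Example \ref{ex:cone}). In fact, the small modifications covered by the last sentence of Theorem \ref{thm:A} are exactly those that some bordism realizes (Corollary \ref{cor:sharp}).

\begin{theorem}\label{thm:B}
Let $X$ be a normal projective variety with a $\C^*$-action which is a bordism, is equalized at the sink and the source, and realizes $\psi:Y_-\dashrightarrow Y_+$. Let $L$ be an ample line bundle on $X$, with critical values $0=a_0<\dots<a_r=\delta$. Then $Y_-$ is a Cartier divisor on $X$, and
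$$L_-:=L_{|Y_-},\qquad L_+:=(L-\delta Y_-)_{|Y_-}$$
form an MDB with associated map $\psi$. The strict transform of $L_-$ in $Y_+$ is Cartier.
\end{theorem}

\begin{theorem}\label{thm:C}
Under the hypotheses of Theorem \ref{thm:B}, the cone $\cC=\langle L_-,L_+\rangle$ is subdivided into the cones
$$\cC_i=\big\langle (L-a_iY_-)_{|Y_-},\,(L-a_{i+1}Y_-)_{|Y_-}\big\rangle,\qquad i=0,\dots,r-1.$$
Each $\cC_i$ is a chamber whose model is the geometric quotient $\GX(i,i+1)$. That is, $\Proj R(Y_-;F)\simeq\GX(i,i+1)$ for every combination $F$ of the two generators of $\cC_i$ with positive rational coefficients.
\end{theorem}

In \cite{BRUS} the last two theorems are stated for $\Q$-factorial $X$; we do not need this hypothesis.

Let us compare the proofs. The variety $X=\Proj R(Y_-;L_-,L_+)$ that we use for Theorem \ref{thm:A} is taken from \cite[\S4]{BRUS}. There it is studied through birational maps from two auxiliary $\PP^1$-bundles. This requires a bigness criterion, a structure result on models of big divisors, and a description of the invariant divisors of a bordism. The later construction of Barban, Occhetta and Sol\'a Conde \cite{BOS} for Mori dream spaces also goes through $\PP^1$-bundles. We use none of these tools: one localization describes $X$ near its sink and source, and one associated prime shows that no divisor is left over.

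For the converse, \cite[\S5]{BRUS} compares sections on $X$ and on $Y_-$ by means of a formula for vanishing orders, Serre vanishing along a general orbit, and a lifting of linear systems. The comparison is obtained in large degrees only, so finite generation has to be recovered from a Veronese subalgebra. Here the comparison is read from a local monomial and holds in every degree. It exhibits $R(Y_-;L_-,L_+)$ as the ring of invariants of a finite cyclic group acting on $R(X;L)$.

Two of our ingredients have older sources. Step \ref{step:divisors} of Section \ref{sec:AtoB} is a special case of Kurano's description of the homogeneous height one primes of a multisection ring \cite[Theorem 1.3]{Kurano}, which builds on \cite{EKW}; we prove directly the small part that we need. Viewing weight spaces as sections of sheaves on an orbit space, as we do in Section \ref{sec:BtoA}, is the method of Demazure \cite{Demazure}. No result of \cite{BRUS} is used.

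\medskip\noindent{\bf Outline.} Section \ref{sec:prelim} fixes the terminology and describes the charts at the sink and the source. Theorem \ref{thm:A} is proved in Section \ref{sec:AtoB}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:BtoA}. Section \ref{sec:example}, on which these proofs do not depend, explains the role of the $\Q$-Cartier condition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All varieties are complex. An open subset is \emph{big} if its complement has codimension at least two. A \emph{small modification} is a birational map of normal projective varieties that restricts to an isomorphism of big open subsets. It identifies the function fields of the two varieties, their Weil divisors $F$, and therefore the spaces
$$\HH^0(F)=\{h\neq 0\mid \dv h+F\geq 0\}\cup\{0\}.$$
We write $R(Y;F)=\bigoplus_{m\geq0}\HH^0(Y,mF)$. If $F$ is a $\Q$-divisor, $\Proj R(Y;F)$ is computed after clearing denominators. The group of $n$-th roots of unity is $\mu_n$.

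\subsection{Mori dream bonds}

The following standard fact lets us treat the two ends of an MDB symmetrically.

\begin{lemma}\label{lem:ample}
If $(L_-,L_+)$ is an MDB, then $L_+$ is $\Q$-Cartier and ample on $Y_+$.
\end{lemma}

\begin{proof}
Choose $d>0$ such that $R(Y_-;dL_+)$ is generated in degree one, and write $dL_+=M+F$, where $F$ is the fixed part of $|dL_+|$. The space $\HH^0(dL_+)=\HH^0(M)$ embeds $Y_+$ in a projective space and, since $\phi$ is small, $M$ represents the hyperplane class. By generation in degree one, $\HH^0(nM+F)\subset\HH^0(ndL_+)\subset\HH^0(nM)$ for all $n\geq 1$. As $\cO_{Y_+}(nM+F)$ is globally generated for $n\gg0$, we get $F=0$.
\end{proof}

\subsection{Cells, geometric quotients and bordisms}\label{ssec:actions}

We recall the usual language; see \cite[\S2]{WORS1} and \cite[\S2]{WORS3}. Let $\C^*$ act nontrivially on a normal projective variety $X$. A function $g$ has \emph{weight} $k$ if $g(\lambda p)=\lambda^{-k}g(p)$. Each connected component $Y$ of the fixed locus has two \emph{cells},
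$$X^-(Y)=\{p\mid \lim_{\lambda\to\infty}\lambda p\in Y\},\qquad X^+(Y)=\{p\mid \lim_{\lambda\to 0}\lambda p\in Y\}.$$
The \emph{sink} $Y_-$ and the \emph{source} $Y_+$ are the components for which $U_\pm:=X^\pm(Y_\pm)$ is open and dense. The other components are \emph{inner}. We denote by $\pi_\pm:U_\pm\to Y_\pm$ the limit maps, and by $Z$ the union of all the cells of inner components. The action is \emph{equalized at the sink and the source} if the points of $U_\pm\setminus Y_\pm$ have trivial isotropy.

Let $L$ be a linearized ample line bundle. Its weights at the fixed points are the \emph{critical values} $a_0<\dots<a_r$. We normalize the linearization so that $a_0=0$, and call $\delta:=a_r$ the \emph{bandwidth}. In an equivariant projective embedding, the two limits of a point are obtained by keeping its nonzero coordinates of lowest, respectively highest, weight. It follows that $Y_-$ and $Y_+$ are the only components of weights $0$ and $\delta$, and that the weight decomposition of $\HH^0(X,mL)$ has the form $\bigoplus_{k=0}^{m\delta}\HH^0(X,mL)_k$, with both extreme summands nonzero for $m\gg0$. It also follows that $X^\mp(Y_\pm)=Y_\pm$, whence
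\begin{equation}\label{eq:Z}
Z=\big(X\setminus(U_-\cup Y_+)\big)\cup\big(X\setminus(U_+\cup Y_-)\big).
\end{equation}

By geometric invariant theory (\cite{MFK}; see \cite[\S2.2]{WORS3}), the points whose limits at $\infty$ and at $0$ have weights $\leq a_i$ and $\geq a_{i+1}$, respectively, form an open set with geometric quotient
\begin{equation}\label{eq:GIT}
\GX(i,i+1)=\Proj\bigoplus_{m\geq 0,\ m\tau\in\Z}\HH^0(X,mL)_{m\tau}\qquad\text{for any }\tau\in(a_i,a_{i+1})\cap\Q.
\end{equation}
The first and the last of these quotients are $\GX_\pm:=(U_\pm\setminus Y_\pm)/\C^*$.

\begin{definition}\label{def:bordism}
The action is a \emph{bordism} if $Z$ has codimension at least two and the morphisms $\GX_\pm\to Y_\pm$ induced by $\pi_\pm$ are isomorphisms. (The second condition is called \emph{B-type} in \cite{BRUS}.) It is a \emph{weak bordism} if $Z$ has codimension at least two and these morphisms are birational. In both cases there is a unique birational map $\psi:Y_-\dashrightarrow Y_+$ with $\pi_+=\psi\circ\pi_-$, and we say that $X$ \emph{realizes} $\psi$.
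\end{definition}

\subsection{Charts at the sink and the source}

Let $R$ be a finitely generated normal domain, bigraded by a degree $m\geq0$ and a weight $0\leq k\leq m\delta$, where $\delta>0$ and $R_{0,0}=\C$. Put $R^-=\bigoplus_m R_{m,0}$ and $R^+=\bigoplus_m R_{m,m\delta}$, and assume that $R^\pm\neq\C$. Each $R^\pm$ is both a subring and a quotient of $R$. The weight defines a $\C^*$-action on $X=\Proj R$.

\begin{lemma}\label{lem:charts}
The sink and the source of $X$ are the closed subvarieties $Y_\pm=\Proj R^\pm$. If $f\in R^\pm$ is nonzero and homogeneous of positive degree, then over the open set $\Spec R^\pm_{(f)}\subset Y_\pm$ the maps $U_\pm\to Y_\pm$ and $\GX_\pm\to Y_\pm$ are
$$\Spec R_{(f)}\to\Spec R^\pm_{(f)}\qquad\text{and}\qquad\Proj R_{(f)}\to\Spec R^\pm_{(f)},$$
where $R_{(f)}$ is graded by the absolute value of the weight.
\end{lemma}

\begin{proof}
By symmetry we may take $f\in R^-$. The ring $B=R_{(f)}$ has nonnegative weights, and $B_0=R^-_{(f)}$. So the fixed locus of $\Spec B$ is its intersection $\Spec B_0$ with $\Proj R^-$. The limit at $\infty$ is the retraction given by $B_0\subset B$, and the quotient of the nonfixed locus is $\Proj B$. The charts $\Spec B$ cover the irreducible closed set $\Proj R^-$, which is therefore a fixed component. An invariant open set contains every point whose limit it contains. Hence $\Spec B$ is the full preimage of $\Spec B_0$ under the limit map. In particular the cell of $\Proj R^-$ is open, and this component is the sink.
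\end{proof}

\section{From bonds to bordisms}\label{sec:AtoB}

In this section we prove Theorem \ref{thm:A}, in three steps.

\begin{setup}\label{setup:A}
Let $(L_-,L_+)$ be an MDB. We use $\phi$ to identify the divisors of $Y_-$ and $Y_+$, and we denote by $K$ their common function field. Put
$$A:=\bigoplus_{a,b\geq0}\HH^0(aL_-+bL_+)\,x^ay^b\subset K[x,y],\qquad X:=\Proj A,$$
where $x^ay^b$ has degree $a+b$ and weight $b$. Put also $D:=L_+-L_-$ and $t:=y/x$.
\end{setup}

\begin{step}\label{step:normal}
The variety $X$ is normal and projective, with sink $Y_-$ and source $Y_+$.
\end{step}

\begin{proof}
The algebra $A$ is finitely generated by hypothesis. It is a normal domain, being the ring of regular functions on a normal variety, namely the total space of $\cO_{Y_-}(-L_-)\oplus\cO_{Y_-}(-L_+)$. Now apply Lemma \ref{lem:charts}, with $\delta=1$ and $A^\pm=R(Y_-;L_\pm)$.
\end{proof}

The next two steps use only that $L_-$ and $L_+$ are Weil divisors, each of them $\Q$-Cartier and ample on its own variety. By Lemma \ref{lem:ample}, the arguments that we give at the sink therefore apply to the source as well.

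Let $f=ux^a$ run over the nonzero homogeneous elements of positive degree of $A^-$, and put $E_f:=\dv u+aL_-\geq 0$. By ampleness, the open sets $W_f:=Y_-\setminus\Supp E_f=\Spec A^-_{(f)}$ cover $Y_-$.

\begin{step}\label{step:ends}
The morphism $\GX_\pm\to Y_\pm$ is an isomorphism over every open set on which $D$ is $\Q$-Cartier; in particular it is birational. Moreover $\pi_+=\phi\circ\pi_-$.
\end{step}

\begin{proof}
For $h\in K^*$, the element $ht^kf^n=hu^nx^{na-k}y^k$ lies in $A$ if and only if $0\leq k\leq na$ and $\dv h+kD+nE_f\geq0$. Letting $n$ grow, we obtain
\begin{equation}\label{eq:chart}
A_{(f)}=\bigoplus_{k\geq0}\HH^0(W_f,kD)\,t^k.
\end{equation}
By Lemma \ref{lem:charts}, $\GX_-=\Proj_{Y_-}\bigoplus_{k\geq0}\cO_{Y_-}(kD)$. Where a multiple $dD$ is Cartier, the $d$-th Veronese subalgebra is locally a polynomial algebra in one variable, so $\GX_-\to Y_-$ is an isomorphism there. At the source the same holds with $-D$ and $t^{-1}$ in place of $D$ and $t$. Finally, both $\pi_-$ and $\pi_+$ correspond to the inclusion $K\subset K(t)=\C(X)$, so $\pi_+=\phi\circ\pi_-$.
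\end{proof}

\begin{step}\label{step:divisors}
The only prime divisor of $X$ disjoint from $U_\pm$ is $Y_\mp$.
\end{step}

\begin{proof}
Let $P$ be a prime divisor disjoint from $U_-$. It is a component of $X\setminus U_-$, hence invariant. Its ideal $\fp\subset A$ is thus a bihomogeneous prime of height one, and it contains every $f$ by Lemma \ref{lem:charts}.

Fix one such element $f_0$. Being minimal over $f_0A$ in a Noetherian ring, $\fp$ is an associated prime of $A/f_0A$ \cite[Theorem 6.5]{Matsumura}. So there is $g\in A$ with $g/f_0\notin A$ and $(g/f_0)\fp\subset A$. Passing to a suitable bihomogeneous component of $g/f_0$, we find
$$z=hx^cy^b\notin A\quad\text{with}\quad z\fp\subset A\qquad(h\in K^*,\ b,c\in\Z).$$

For every $f$ we have $zf\in A$. Hence $b\geq0$ and $\dv h+cL_-+bL_++E_f\geq0$. No prime divisor lies in all the $E_f$, so $\dv h+cL_-+bL_+\geq0$. Since $z\notin A$, the only possibility left is $c<0$. But $z\fp\subset K[x,y]$, so every element of $\fp$ is divisible by $x$ in $K[x,y]$. In other words, $\fp$ lies in the kernel of $A\to A^+$, that is, $Y_+\subset P$. By Step \ref{step:ends} the source $Y_+$ is a divisor, so $P=Y_+$.
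\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Step \ref{step:divisors} and (\ref{eq:Z}), $Z$ has codimension at least two. By Steps \ref{step:normal} and \ref{step:ends}, $X$ is then a weak bordism realizing $\phi$. If $L_-$ is $\Q$-Cartier on $Y_+$, then $D$ is $\Q$-Cartier on both $Y_-$ and $Y_+$, and $X$ is a bordism by Step \ref{step:ends}.

In this case we may also make $D$ Cartier on both varieties by passing to a multiple $(nL_-,nL_+)$. This is an MDB with the same associated map, since its algebra is the ring of invariants $A^{\mu_n\times\mu_n}$. Then (\ref{eq:chart}) shows that $U_\pm\to Y_\pm$ is a line bundle whose fiber coordinate has weight $\mp1$, so the action is equalized at the sink and the source.
\end{proof}

\section{From bordisms to bonds and their chambers}\label{sec:BtoA}

\begin{setup}\label{setup:B}
Let $(X,L)$ be as in Theorem \ref{thm:B}. Put $X^\circ:=U_-\cap U_+$, so that $X\setminus X^\circ=Y_-\sqcup Z\sqcup Y_+$ by (\ref{eq:Z}). The varieties $Y_\pm=\GX_\pm$ are normal, being geometric quotients of normal varieties. Both contain $V:=X^\circ/\C^*$ as an open subset, and $\psi$ is the identity on $V$.
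\end{setup}

We first show that $U_\pm\to Y_\pm$ are line bundles. For smooth $X$ this is a case of the theorem of Bia{\l}ynicki-Birula \cite{BB}.

\begin{lemma}\label{lem:local}
Every $p\in Y_-$ has an affine neighborhood $W\subset Y_-$ such that $\pi_-^{-1}(W)=\Spec\cO(W)[t]$ with $t$ of weight $1$, and such that $L$ is generated on $\pi_-^{-1}(W)$ by a section $e$ of weight $0$. The same holds at the source, with $t$ of weight $-1$ and $e$ of weight $\delta$. In particular $Y_\pm$ are Cartier divisors, with local equation $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:charts} to $R(X;L)$. For any small affine neighborhood $W$ of $p$, we get $\pi_-^{-1}(W)=\Spec B$ with $B$ normal and nonnegatively graded, and $\Proj B=\Spec B_0=W$. The nontrivial orbit over $p$ has trivial isotropy. So the weights of the homogeneous elements of $B$ not vanishing on it form a submonoid of $\N$ with greatest common divisor $1$. We may therefore pick two such elements $g\in B_n$ and $h\in B_{n+1}$, with $n>0$.

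Shrink $W$ so that $gh$ has no zeros on $\Proj B=W$. Then the weight zero part of $B_{gh}$ is $B_0$, and $t:=h/g$ is a unit of $B_{gh}$ of weight one. Hence $B_{gh}=B_0[t,t^{-1}]$. It follows that $B\subset B_0[t]$ and that $t^n\in B_0\,g\subset B$. By normality $t\in B$, so $B=B_0[t]$.

Shrink $W$ again so that $L_{|W}$ is trivial. A generator has weight $0$, so it lifts to a section $e$ of weight $0$ on the affine variety $\Spec B$. The zero locus of $e$ is closed, invariant and disjoint from $W$. It is empty, because every orbit in $\Spec B$ has a limit in $W$. The proof at the source is the same.
\end{proof}

\begin{proposition}\label{prop:sections}
The open set $V$ is big in $Y_-$ and in $Y_+$. For all integers $m\geq0$ and $0\leq k\leq m\delta$:
\begin{enumerate}
\item the line bundles $(mL-kY_-)_{|Y_-}$ and $(mL-(m\delta-k)Y_+)_{|Y_+}$ are isomorphic over $V$;
\item there is an isomorphism $\HH^0(X,mL)_k\simeq\HH^0\big(Y_-,(mL-kY_-)_{|Y_-}\big)$, and these isomorphisms are compatible with products.
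\end{enumerate}
\end{proposition}

\begin{proof}
The part of the $\C^*$-bundle $U_\pm\setminus Y_\pm\to Y_\pm$ lying over $Y_\pm\setminus V$ is contained in $Z$. Since $Z$ has codimension at least two, $V$ is big.

Let $\cF$ be the sheaf on $V=X^\circ/\C^*$ of weight $k$ sections of $mL_{|X^\circ}$. In the coordinates of Lemma \ref{lem:local}, it is freely generated by
$$t^ke^m\ \text{ at the sink},\qquad t^{m\delta-k}e^m\ \text{ at the source}.$$
These monomials are also local generators of $\cO_X(mL-kY_-)$ and of $\cO_X(mL-(m\delta-k)Y_+)$, respectively. Restriction to $Y_-$ and to $Y_+$ therefore identifies $\cF$ over $V$ with each of the two line bundles in (1). These identifications do not depend on the coordinates, and they respect products. This proves (1).

Both exponents of $t$ are nonnegative. So a global section of $\cF$, viewed as a rational section of $mL$, has no pole along $Y_-$ or $Y_+$. These are the only prime divisors outside $X^\circ$, so by normality the section is regular on $X$. Thus $\HH^0(X,mL)_k=\HH^0(V,\cF)$, and (2) follows because $V$ is big in the normal variety $Y_-$.
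\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The divisors $L_\pm$ are Cartier by Lemma \ref{lem:local}, and $L_-$ is ample. By Proposition \ref{prop:sections}, $\psi$ is a small modification. Part (1) with $(m,k)=(1,0)$ shows that the strict transform of $L_-$ is Cartier. With $(m,k)=(1,\delta)$, it shows that the strict transform of $L_+$ is the ample class $L_{|Y_+}$. Hence $\Proj R(Y_-;L_+)=Y_+$, and the associated map is $\psi$. Finally, part (2) gives
$$R(Y_-;L_-,L_+)\simeq\bigoplus_{a,b\geq0}\HH^0\big(X,(a+b)L\big)_{b\delta}=R(X;L)^{\mu_\delta}.$$
This algebra is finitely generated, because $R(X;L)$ is and $\mu_\delta$ is a finite group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The rays of $\cC$ are spanned by the divisors $L_\tau:=(L-\tau Y_-)_{|Y_-}$ with $\tau\in[0,\delta]\cap\Q$. The subdivision comes from cutting this interval at the critical values. A divisor $F$ as in the statement is a positive multiple of some $L_\tau$ with $a_i<\tau<a_{i+1}$. By Proposition \ref{prop:sections}(2),
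$$\bigoplus_{m\geq0,\ m\tau\in\Z}\HH^0(Y_-,mL_\tau)\simeq\bigoplus_{m\geq0,\ m\tau\in\Z}\HH^0(X,mL)_{m\tau},$$
and the $\Proj$ of this algebra is $\GX(i,i+1)$ by (\ref{eq:GIT}).
\end{proof}

\begin{remark}\label{rem:effective}
The definition of an MDB in \cite{BRUS} also asks that $L_\pm$ be effective. Theorem \ref{thm:A} does not need this. In Theorem \ref{thm:B} the classes $L_\pm$ are ample on $Y_\pm$, so they become effective when $L$ is replaced by any large multiple. They need not be effective for $L$ itself: take $X=C\times\PP^1$ and $L=M\boxtimes\cO(1)$, where $M$ is an ample line bundle without sections on a smooth projective curve $C$.
\end{remark}

\section{An example: a small resolution of the quadric cone}\label{sec:example}

We finish by showing that the last sentence of Theorem \ref{thm:A} covers all the maps for which its conclusion can hold.

\begin{corollary}\label{cor:sharp}
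A small modification $\phi:Y_-\dashrightarrow Y_+$ is realized by a bordism if and only if it is associated with an MDB $(L_-,L_+)$ such that $L_-$ is $\Q$-Cartier on $Y_+$.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:A}. Conversely, let $X$ be a bordism realizing $\phi$. An equivariant projective embedding shows that only finitely many isotropy groups occur. Choose $N$ such that $\mu_N$ contains all the finite ones. Then $\C^*/\mu_N\simeq\C^*$ acts on the normal projective variety $X/\mu_N$, with trivial isotropy outside the fixed locus.

Passing to $X/\mu_N$ replaces each ring $R_{(f)}$ of Lemma \ref{lem:charts} by its $N$-th Veronese subring. So it changes neither the morphisms $\GX_\pm\to Y_\pm$ nor the map that is realized. The inner cells of $X/\mu_N$ are the images of those of $X$ under a finite morphism. Thus $X/\mu_N$ is an equalized bordism realizing $\phi$, and Theorem \ref{thm:B} provides the required MDB.
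\end{proof}

\begin{example}\label{ex:cone}
Let $Y_+=\{z_0z_1=z_2z_3\}\subset\PP^4$, and let $\phi:Y_-\to Y_+$ be the blow-up of the plane $z_0=z_2=0$. This small resolution contracts a single curve $C$ to the vertex. Let $L_+$ be the pullback of a hyperplane section, and let $L_-$ be an effective very ample divisor on $Y_-$. Then $\Proj R(Y_-;L_+)=Y_+$. By a theorem of Zariski, the multisection ring of finitely many base point free divisors is finitely generated \cite[Lemma 2.8]{HuKeel}. So $(L_-,L_+)$ is an MDB with associated map $\phi$, also in the sense of \cite{BRUS}.

On the other hand, a divisor on $Y_-$ which is $\Q$-Cartier on $Y_+$ is a pullback under $\phi$. It has degree zero on $C$, so it is not ample. By Corollary \ref{cor:sharp}, no bordism realizes $\phi$. For this map, then, the weak bordism of Theorem \ref{thm:A} cannot be improved to a bordism.
\end{example}

\end{document}
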